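# A short proof of Dutertre's polar formula for real Milnor fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutertre extended Khimshiashvili's formula for the Euler characteristic of a real Milnor fibre to definable functions with arbitrary critical locus. We show that his formula is the Poincaré–Hopf formula for the Milnor tube cut along one hyperplane. The proof uses no Morse theory and no isotopy lemma. It also gives a degree formula that holds for $C^1$ functions and needs only one of the two original genericity conditions.

## 1. Introduction

### 1.1 The theorem

"Definable" refers to a fixed o-minimal expansion of the real field. Let $f:U\to\mathbb R$ be a definable $C^1$ function on an open neighbourhood $U$ of $0\in\mathbb R^n$, with $f(0)=0$. We shrink $U$ freely. Put
$$Z=f^{-1}(0),\qquad B=\{|x|\le\epsilon\}.$$
A statement holds "for $0<\alpha\ll a\ll\epsilon\ll1$" if it holds for all small $\epsilon$, all $a$ small in terms of $\epsilon$, and all $\alpha$ small in terms of both.

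The Milnor fibres of $f$ are $F_\pm=B\cap f^{-1}(\pm\delta)$, where $0<\delta\ll\epsilon\ll1$. For signs $r,s$ and $0<\alpha\ll a\ll\epsilon\ll1$, put
$$\gamma^{r,s}=\chi\big(B\cap\{x_1=sa,\ f=0\}\big)-\chi\big(B\cap\{x_1=sa,\ f=r\alpha\}\big).$$
The polar set is
$$\Gamma=\{x: e_1\in\mathbb R\,\nabla f(x)\}=\{f_{x_1}\neq0,\ f_{x_2}=\dots=f_{x_n}=0\}.$$

There are two genericity conditions on the coordinate $x_1$.

**(H1)** The set $Z\setminus\{0\}$ is partitioned into finitely many definable $C^1$ submanifolds, called strata, such that for each stratum $Y$ and each $p\in Y$:

- (a) *Thom's condition.* If $x^k\to p$ and $t_k\nabla f(x^k)\to u$ with $t_k\in\mathbb R$, then $u\perp T_pY$.
- (b) *Transversality.* If $p_1=0$, then $e_1\not\perp T_pY$.

**(H2)** The function $f$ is $C^2$, $0\notin\Gamma$, and $\nabla f_{x_2},\dots,\nabla f_{x_n}$ are linearly independent along $\Gamma$.

Condition (a) is usually stated for $x^k\notin Z$. The two forms are equivalent: if $u\ne0$, the $x^k$ are eventually regular points of $f$ and can be moved slightly off $Z$.

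Under (H2), $\Gamma$ consists near $0$ of finitely many half-branches. On each half-branch $b$, the determinant of $\operatorname{Hess}f$ has a constant sign $\sigma(b)=\pm1$; we prove this in §5. Let $\lambda^\pm$ be the sum of $\sigma(b)$ over the half-branches on which $\pm f_{x_1}>0$.

**Theorem A** (Dutertre [D, Theorem 4.12]). *Under (H1) and (H2),*
$$\chi(F_-)=1-\lambda^+-\gamma^{-,+}=1-\lambda^--\gamma^{-,-},$$
$$\chi(F_+)=1-(-1)^n\lambda^--\gamma^{+,+}=1-(-1)^n\lambda^+-\gamma^{+,-}.$$

This covers every function and direction treated in [D]. There $f$ is $C^2$, $Z$ carries a Whitney stratification satisfying (a), and $e_1$ avoids two exceptional sets $\Sigma_1,\Sigma_2$.

- The condition $e_1\notin\Sigma_1$ gives (b).
- The condition $e_1\notin\Sigma_2$ says that $e_1$ is a regular value of $(x,t)\mapsto t\nabla f(x)$. This is the linear independence in (H2).
- The condition $0\notin\Gamma$ is automatic when $0$ is a critical point. It is also part of genericity in [D], where $\Gamma\cap Z=\emptyset$.

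### 1.2 Previous work

For an isolated critical point, Khimshiashvili [K] proved $\chi(F_-)=1-\deg_0\nabla f$. For non-isolated critical points, Szafraniec [Sz] computed Euler characteristics of links using auxiliary functions with isolated critical points. Dutertre transferred that result to Milnor fibres in polynomially bounded structures [D, Corollary 2.6].

Theorem A needs no auxiliary function and holds in every o-minimal structure. It is a real counterpart of the polar methods of Lê, Teissier and Massey (see [Ma]), and the real Lê–Iomdine formula of [D] is deduced from it. Dutertre and Moya Pérez [DM] later treated one-parameter deformations.

The only proof of Theorem A that I know is the one in [D]. It has the following parts.

1. The Thom–Mather isotopy lemma controls the fibres of $f$ and of $(x_1,f)$.
2. Morse theory with boundary is applied to $x_1$ on the two halves of the Milnor fibre. The boundary critical points are handled by a lemma from [D2].
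3. Morse theory with boundary is applied to $f$ on three regions of a hyperplane slice.
4. Two lemmas, based on a determinant formula of Szafraniec, convert the two resulting kinds of Morse index into $\sigma(b)$.
5. The counts are combined using a seven-term Mayer–Vietoris identity and four classes of half-branches.

### 1.3 What is new

We replace these steps by the construction of one vector field. The argument proves the following more general statement. Write $\deg(V,\Omega)$ for the Brouwer degree at the value $0$ of a map $V$ on a bounded open set $\Omega$.

**Theorem B.** *Let $f$ be definable and $C^1$, and assume only (H1). For $0<\eta\ll\epsilon\ll1$, the degrees*
$$d^\pm=\deg(\nabla f\mp\eta e_1,\ \operatorname{int}B)$$
*are defined and independent of $\eta$ and $\epsilon$. The four formulas of Theorem A hold with $d^\pm$ in place of $\lambda^\pm$.*

Theorem A follows because $d^\pm=\lambda^\pm$ under (H2).

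The idea is to descend the function
$$f+\eta\,|x_1-a|$$
in the tube $T=B\cap\{|f|\le\alpha\}$. After an adjustment on the boundary, the descent exits only through the Milnor fibre $F_-$ and the slice $L=T\cap\{x_1=a\}$. Its rest points have total index $d^+$. Hence $\chi(T)-\chi(F_-\cup L)=d^+$, which is the first formula.

The ingredients have precedents. Lemma 1 is a curve selection argument in the style of Milnor [Mi, §3], and plays the role of [D2, Lemma 3.7]. Lemma 2 is a form of the classical Poincaré–Hopf formula with an exit set [Mo, Sr, Mc]. We prove both. Counting critical points of a linear perturbation along the polar curve is familiar for holomorphic functions; see [T]. Exit sets are related to Milnor fibres of isolated holomorphic singularities in [BG]. No result of [D] or [D2] is used below.

## 2. Standard tools

We use three textbook facts from o-minimal geometry [vdD].

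**(O1) Curve selection and monotonicity.** If a definable set accumulates at $0$, it contains a definable $C^1$ arc $p(t)\ne0$ with $p(t)\to0$ as $t\to0^+$. A definable function of $t$ is $C^1$ for small $t>0$, and its derivative has constant sign, possibly zero. In a punctured neighbourhood of $0$, a definable curve is a finite disjoint union of injective arcs of this kind.

In particular, all critical points of $f$ near $0$ lie in $Z$, since $f$ is constant on an arc of critical points.

**(O2) Triangulation.** A compact definable set has a finite triangulation compatible with any finitely many definable subsets. So $\chi$ satisfies inclusion–exclusion on compact definable sets.

**(O3) Two consequences of Hardt triviality.** In a definable family of compact sets, $\chi$ is a definable function of the parameters and takes finitely many values. So $\chi(F_\pm)$ and $\gamma^{r,s}$ are well defined.

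Also, if $\rho\ge0$ is continuous and definable on a compact definable set, then
$$\chi(\{\rho\le c\})=\chi(\{\rho=0\})\quad\text{for small }c>0.$$
Indeed, the difference of these two sets is definably homeomorphic to $(0,c]\times\rho^{-1}(c)$, whose compactly supported Euler characteristic is $0$.

From topology we use the Brouwer degree and the following theorem [Do, VII.5–6].

**Lefschetz–Hopf theorem.** If a self-map $\psi$ of a finite CW complex $Q$ is homotopic to the identity, its total fixed point index is $\chi(Q)$. The index is local and additive. It equals $1$ at a fixed point near which $\psi$ is constant. In a Euclidean chart it is the degree of $\mathrm{id}-\psi$.

## 3. Two lemmas

Assume (H1). For $s=\pm1$, put
$$T=B\cap\{|f|\le\alpha\},\qquad T_s=T\cap\{s(a-x_1)\ge0\}.$$
The hyperplane $x_1=a$ cuts $T$ into $T_+$ and $T_-$, and $0\in T_+$.

The first lemma says that, off $\Gamma$, there is a direction that points towards this hyperplane, preserves $f$ to first order, and does not leave the ball.

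**Lemma 1.** *For $0<\alpha\ll a\ll\epsilon\ll1$:*

1. *$\Gamma\cap T\subset\{|x|<a\}$.*
2. *For each $x\in T_s\setminus\Gamma$ there is a vector $w\perp\nabla f(x)$ such that $sw_1>0$ and, if $|x|=\epsilon$, also $\langle w,x\rangle<0$.*

*Proof.* We first prove the following claim for points $p$ of a stratum $Y$ that are close enough to $0$.

$(*)$ *If $sp_1\le0$, then no vector of the segment $[se_1,-p]$ is orthogonal to $T_pY$.*

Suppose not. By (O1), for some $s$ and $Y$ there is a definable $C^1$ arc $p(t)\to0$ in $Y$ consisting of counterexamples. For small $t$ we have $\langle p,p'\rangle>0$, and either $sp_1'<0$ or $p_1\equiv0$. Fix such a $t$, and let $(1-\nu)se_1-\nu p$, with $0\le\nu\le1$, be orthogonal to $T_pY$. Since $p'\in T_pY$,
$$(1-\nu)\,sp_1'=\nu\,\langle p,p'\rangle .$$
The left side is $\le0$ and the right side is $\ge0$. Hence $\nu=0$ and $p_1\equiv0$. So $e_1\perp T_pY$ at a point with $p_1=0$, contradicting (b).

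Now fix $\epsilon$ so small that $(*)$ holds for $0<|p|\le\epsilon$.

*Part 1.* Fix $a>0$. If the assertion fails for arbitrarily small $\alpha$, a sequence in $\Gamma$ converges to some $p\in Z$ with $a\le|p|\le\epsilon$. By (a), $e_1$ is orthogonal to the stratum at $p$. This contradicts $(*)$ for a sign $s$ with $sp_1\le0$.

*Part 2.* Let $K_x=\{se_1\}$ if $|x|<\epsilon$, and $K_x=[se_1,-x]$ if $|x|=\epsilon$. It suffices to show that the compact convex set $K_x$ misses the subspace $\mathbb R\nabla f(x)$. Separation then gives $w\perp\nabla f(x)$ with $\langle w,\cdot\rangle>0$ on $K_x$, as required.

For $|x|<\epsilon$, disjointness just says that $x\notin\Gamma$. Suppose it fails at points of $T_s$ on the sphere, for a sequence $(a,\alpha)\to(0,0)$. Along a subsequence, these points converge to some $p\in Z$ with $|p|=\epsilon$ and $sp_1\le0$, and vectors chosen in $K_x\cap\mathbb R\nabla f(x)$ converge to some $u\in[se_1,-p]$. By (a), $u$ is orthogonal to the stratum at $p$. This contradicts $(*)$. ∎

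**Lemma 2 (Poincaré–Hopf with an exit set).** *Let $g_i,h_j$ be finitely many definable $C^1$ functions on an open subset of $\mathbb R^n$. Suppose that $N=\{\text{all }g_i,h_j\ge0\}$ is compact, and put*
$$N^\circ=\{\text{all }g_i,h_j>0\},\qquad E=N\cap\{\text{some }h_j=0\}.$$
*Let $\xi:N\to\mathbb R^n$ be continuous, with*
$$dg_i(\xi)>0\ \text{ on }N\cap\{g_i=0\},\qquad dh_j(\xi)<0\ \text{ on }N\cap\{h_j=0\}.$$
*Then $\chi(N)-\chi(E)=\deg(-\xi,N^\circ)$.*

*Proof.* Put $\phi_t(x)=x+t\xi(x)$ and $W=\{\text{all }g_i\ge0\}$. Uniformly on $N$ we have $g_i\circ\phi_t=g_i+t\,dg_i(\xi)+o(t)$, and likewise for $h_j$. By compactness, $\max(g_i,dg_i(\xi))$ has a positive lower bound on $N$, and $dh_j(\xi)$ has a negative upper bound on $N\cap\{h_j=0\}$. So there is $\tau>0$ such that
$$\phi_t(N)\subset W\quad\text{and}\quad\phi_t(E)\cap N=\emptyset\qquad\text{for }0<t\le\tau .$$

Let $Q=N/E$ be the one-point compactification $(N\setminus E)\cup\{\infty\}$, with $\infty$ isolated if $E=\emptyset$. By (O2), $Q$ is a finite CW complex and $\chi(Q)=1+\chi(N)-\chi(E)$.

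Define $\kappa:W\to Q$ to be the identity on $N\setminus E$ and $\infty$ elsewhere. It is continuous because $N\setminus E$ is open in $W$. The maps $\kappa\circ\phi_t$, for $0\le t\le\tau$, send $E$ to $\infty$. They therefore induce a homotopy $\psi_t:Q\to Q$ that fixes $\infty$ and starts at the identity.

The map $\psi_\tau$ is constant near $\infty$, so this fixed point has index $1$. The other fixed points are the zeros of $\xi$. They form a compact subset of $N^\circ$, near which $\mathrm{id}-\psi_\tau=-\tau\xi$. The Lefschetz–Hopf theorem gives $\chi(Q)=1+\deg(-\xi,N^\circ)$. ∎

## 4. Proof of Theorem B

Take $0<\alpha\ll a\ll\epsilon\ll1$ as in Lemma 1, and put
$$T_s^\circ=\{|x|<\epsilon,\ |f|<\alpha,\ s(a-x_1)>0\},\qquad \partial T_s=T_s\setminus T_s^\circ,$$
$$V_s=s\eta e_1-\nabla f .$$
On $T_s^\circ$, the field $V_s$ is minus the gradient of $f+\eta|x_1-a|$.

**Step 1: the zeros.** By (O1), $\nabla f$ does not vanish on the compact set $B\cap\{|f|\ge\alpha\}$. Choose $\eta>0$ so small that
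$$|\nabla f|>\eta\quad\text{on }B\cap\{|f|\ge\alpha\}.\tag{1}$$
Every solution of $\nabla f=\pm\eta e_1$ in $B$ then lies in $\Gamma\cap\{|f|<\alpha\}$. By Lemma 1 it satisfies $|x|<a$, so it lies in $T_+^\circ$.

Thus $d^\pm$ are defined. They are independent of small $\eta$ by homotopy invariance. They are independent of small $\epsilon$ by excision, since $a$ can be arbitrarily small. Excision also gives
$$\deg(-V_+,T_+^\circ)=d^+,\qquad \deg(-V_-,T_-^\circ)=0.\tag{2}$$

**Step 2: the vector field.** Call a vector $w$ *admissible* at $x\in\partial T_s$ if:

- (i) $\langle w,V_s(x)\rangle>0$;
- (ii) $\langle w,x\rangle<0$ in case $|x|=\epsilon$;
- (iii) $sw_1>0$ in case $x_1=a$;
- (iv) $\langle w,\nabla f(x)\rangle<0$ in case $|f(x)|=\alpha$.

Every $x\in\partial T_s$ has an admissible vector.

*If $x\notin\Gamma$,* take $w$ from Lemma 1. It satisfies (ii) and (iii). It satisfies (i) because $\langle w,V_s(x)\rangle=\eta sw_1>0$. For small $c>0$, the vector $w-c\nabla f(x)$ still satisfies these three conditions. It also satisfies (iv), because $\nabla f\ne0$ where $|f|=\alpha$.

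*If $x\in\Gamma$,* then $|x|<a$. So (ii) and (iii) are vacuous, and $|f(x)|=\alpha$. By (1),
$$\langle V_s(x),\nabla f(x)\rangle\le\eta|\nabla f(x)|-|\nabla f(x)|^2<0.$$
Hence $w=V_s(x)$ is admissible.

The admissible vectors at a point form a convex set. A vector admissible at $x$ is admissible at all nearby points of $\partial T_s$. A partition of unity therefore gives a continuous field $\xi_s$ on $T_s$ that is admissible at every point of $\partial T_s$. By (i), the linear homotopy from $\xi_s$ to $V_s$ has no zero on $\partial T_s$. Thus
$$\deg(-\xi_s,T_s^\circ)=\deg(-V_s,T_s^\circ).\tag{3}$$

**Step 3: the count.** By (O3) we may take $\delta=\alpha$, so that $F_-=B\cap\{f=-\alpha\}$. Put $L=T\cap\{x_1=a\}$. Conditions (ii)–(iv) are the hypotheses of Lemma 2 for $N=T_s$, with
$$g_1=\epsilon^2-|x|^2,\quad g_2=\alpha-f,\qquad h_1=\alpha+f,\quad h_2=s(a-x_1).$$
The exit set is $E_s=(F_-\cap T_s)\cup L$. By (2) and (3),
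$$\chi(T_+)-\chi(E_+)=d^+,\qquad \chi(T_-)-\chi(E_-)=0.$$
Add these equations. Since $T_+\cap T_-=E_+\cap E_-=L$, we get
$$d^+=\chi(T)-\chi(F_-\cup L)=\chi(T)-\chi(F_-)-\big[\chi(L)-\chi(F_-\cap L)\big].$$

By (O3) with $\rho=|f|$, we have $\chi(T)=\chi(Z\cap B)$ and $\chi(L)=\chi(Z\cap B\cap\{x_1=a\})$. So the bracket equals $\gamma^{-,+}$. By (O3) with $\rho=|x|$, we have $\chi(Z\cap B)=1$. Therefore
$$\chi(F_-)=1-d^+-\gamma^{-,+}.$$

**Step 4: symmetry.** Hypothesis (H1) is preserved by the reflection $x_1\mapsto-x_1$ and by $f\mapsto-f$. The reflection exchanges $d^+$ with $d^-$ and $\gamma^{r,+}$ with $\gamma^{r,-}$. This gives
$$\chi(F_-)=1-d^--\gamma^{-,-}.$$
Replacing $f$ by $-f$ replaces $F_-$ by $F_+$, $\gamma^{-,s}$ by $\gamma^{+,s}$, and $d^\pm$ by $(-1)^nd^\mp$. This gives the two formulas for $\chi(F_+)$. ∎

## 5. Proof of Theorem A

It remains to show that, under (H2), the signs $\sigma(b)$ are defined and $d^\pm=\lambda^\pm$.

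By the implicit function theorem, $\Gamma$ is a definable curve, possibly empty. By (O1), near $0$ it is a finite disjoint union of half-branches. Parametrize a half-branch $b$ by $p(t)\to0$ and write
$$\nabla f(p(t))=\mu(t)e_1,\qquad \mu(t)\neq0.$$
Then $\mu(t)\to0$, since otherwise $0\in\Gamma$. By (O1), $\mu'(t)\ne0$ for small $t$. Differentiating gives
$$\operatorname{Hess}f(p(t))\,p'(t)=\mu'(t)e_1.$$
So $p'(t)$ is orthogonal to the last $n-1$ rows of the Hessian, but not to the first. The last $n-1$ rows are independent by (H2). Hence the Hessian is invertible, and its determinant has a constant sign $\sigma(b)$ on $b$ near $0$.

Since $\mu$ is strictly monotone and tends to $0$, for $0<\eta\ll\epsilon\ll1$ the equation $\nabla f=\pm\eta e_1$ has exactly one solution in $B$ on each half-branch with $\pm f_{x_1}>0$, and no others. That solution has local degree $\sigma(b)$. Summing gives $d^\pm=\lambda^\pm$, and Theorem A follows from Theorem B. ∎

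## 6. Remarks on the hypotheses

These remarks are not used in the proofs.

**The hypotheses are generic.** Let $f$ be $C^2$. A stratification satisfying (a) exists by [L]. For each stratum $Y$ of $Z\setminus\{0\}$, zero is a regular value of $(x,v)\mapsto\langle x,v\rangle$ on $Y\times S^{n-1}$, because $x\neq0$. By the definable Sard theorem, $v^\perp$ is transverse to $Y$ for generic $v$. By the same theorem and homogeneity, a generic $v\in S^{n-1}$ is a regular value of $(x,t)\mapsto t\nabla f(x)$. For $n\ge2$, a generic $v$ also lies outside $\mathbb R\nabla f(0)$. Rotating such a $v$ to $e_1$ gives (H1) and (H2).

**Theorem B applies when $\Gamma$ is not a curve.** Let $f=q\,(x_1^2-q)$ with $q=x_2^2+x_3^2$. The critical locus is the $x_1$-axis. Since $Z\cap\{x_1=0\}=\{0\}$, condition (b) is vacuous and (H1) holds. Here $\Gamma$ is the punctured cone $\{x_1^2=2q\neq0\}$, so $\lambda^\pm$ are not defined.

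**(H1) cannot be dropped.** The function $f=x_1^2(1-x_2^2)$ satisfies (H2) but not (b). It has $F_-=\emptyset$, $\gamma^{-,+}=0$ and $d^+=\lambda^+=-1$, so the first formula fails.

## References

- [BG] J.-P. Brasselet, N. Grulha, *The suspension of the Milnor fiber as a local Conley index*, arXiv:2610.10896.
- [Do] A. Dold, *Lectures on Algebraic Topology*, Springer, 1972.
- [vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.
- [D] N. Dutertre, *On the topology of non-isolated real singularities*, J. Singul. 22 (2020), 159–179; arXiv:1901.06161. Numbering follows the January 2019 arXiv version.
- [D2] N. Dutertre, *Stratified critical points on the real Milnor fibre and integral-geometric formulas*, J. Singul. 13 (2015), 87–106.
- [DM] N. Dutertre, J. A. Moya Pérez, *Topology of 1-parameter deformations of non-isolated real singularities*, Glasgow Math. J. 64 (2022), 484–498.
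- [K] G. M. Khimshiashvili, *On the local degree of a smooth map*, Soobshch. Akad. Nauk Gruz. SSR 85 (1977).
- [L] T. L. Loi, *Thom stratifications for functions definable in o-minimal structures on $(\mathbb R,+,\cdot)$*, C. R. Acad. Sci. Paris Sér. I 324 (1997), 1391–1394.
- [Ma] D. B. Massey, *Lê Cycles and Hypersurface Singularities*, Lecture Notes in Math. 1615, Springer, 1995.
- [Mc] C. McCord, *On the Hopf index and the Conley index*, Trans. Amer. Math. Soc. 313 (1989), 853–860.
- [Mi] J. Milnor, *Singular Points of Complex Hypersurfaces*, Ann. of Math. Studies 61, Princeton University Press, 1968.
- [Mo] M. Morse, *Singular points of vector fields under general boundary conditions*, Amer. J. Math. 51 (1929), 165–178.
- [Sr] R. Srzednicki, *On rest points of dynamical systems*, Fund. Math. 126 (1985), 69–81.
- [Sz] Z. Szafraniec, *On the Euler characteristic of analytic and algebraic sets*, Topology 25 (1986), 411–414.
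- [T] M. Tibăr, *Local linear Morsifications*, arXiv:2307.04773.
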